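\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PD}{{\mathbb P}_{\D}}
\newcommand{\PS}{{\mathsf{PS}}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\Mf}{{\mathfrak M}}
\newcommand{\wt}{\widetilde}
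\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TS}{TS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}

\begin{document}

\title[Framed $\D$-Modules and Twisted Cotangent Bundles]{Framed $\D$-Modules and Twisted Cotangent Bundles in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi and Nevins identified the moduli of framed $\D$-bundles on a curve with twisted cotangent bundles of stacks of framed torsion sheaves. We prove such a description for all coherent complexes of filtered $\D$-modules, with arbitrary framing, on every smooth projective variety of odd dimension $2m-1$, the framing being prescribed to order $m$ at infinity. For every other combination of dimension and order the statement fails, on every variety. On a curve we compute the twist for all framings, including the holonomic case left open by Ben-Zvi and Nevins, and find a half-canonical correction to their determinant bundle. The proof uses the noncommutative residue to turn an obstruction class into a closed one-form.
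\end{abstract}

\maketitle

\section{Introduction}

Consider the stack $[(\mathfrak{gl}_n\times\C^n)/GL_n]$ of length $n$ sheaves on the affine line equipped with a section. Its cotangent bundle is described by the matrix equation $[x,y]+ij=0$ and contains the Hilbert scheme of $n$ points in the plane. Replacing $0$ by the identity matrix twists the cotangent bundle. The result is the Calogero-Moser space, whose points are classes of ideals in the Weyl algebra \cite{BW}. Ben-Zvi and Nevins extended this picture to all curves by treating filtered $\D$-modules as sheaves on a noncommutative ruled surface.

\begin{thm}[{\cite[Theorem 1.4]{BN}}]\label{BN thm}
Let $V$ be a vector bundle on a smooth curve $X$. The stack of $V$-framed perverse vector bundles on $T^*X$ is the cotangent bundle of the stack of pairs $(Q,\,i:V\to Q)$ with $Q$ a torsion sheaf. The stack of $V$-framed $\D$-bundles is a twisted cotangent bundle of the same stack.
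\end{thm}

Here a $\D$-bundle is torsion-free and has trivial generic splitting type, and a framing identifies its restriction to the curve at infinity with $V$. The twist is found by a moment map calculation on a Quot scheme of torsion sheaves; the analogous statement for holonomic modules is left for future work in \cite[Section 1.1]{BN}. We will remove the hypotheses on the module and on the framing, and determine exactly in which dimensions the theorem persists.

Let $X$ be a smooth connected projective complex variety of dimension $d\geq1$, with tangent bundle $T$. Let $\D$ be either $\Sym T$ or the sheaf $\D_X(L^{\ot c})$ of differential operators twisted by a complex power of a line bundle. The Rees algebra of $\D$ defines a noncommutative ${\mathbf P}^d$-bundle $\PD$ over $X$, whose divisor at infinity is the projectivized cotangent bundle $H$. A coherent complex $F$ on $\PD$ can be restricted to the thickening $kH$ for every $k\geq 1$. For a complex $V$ on $kH$, we write
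\[
\M_k(X,V)=\{F\in\Perf(\PD),\ F|_{kH}\simeq V\}
\]
for the derived stack of \emph{complexes framed by $V$ to order $k$} (see Section \ref{background}). Every coherent $\D$-module with a good filtration defines a point of such a stack, with $V$ recording the first $k$ orders of its microlocalization.

Suppose that $d=2m-1$. Let $\cA_0$ and $\cA_1$ be the thick subcategories generated by the objects $\Oo(j)\ot E$, $E\in\Perf(X)$, with $0\leq j<m$ and with $-m\leq j<0$ respectively. They are the same whether formed on $\PD$ or on $mH$ (Lemma \ref{restriction}).

\begin{defn}
For $V\in\Perf(mH)$, let $\PS(X,V)$ be the derived stack of pairs $(Q,\,i:V\to Q)$ such that $Q$ lies in $\cA_1$ and the fiber $K$ of $i$ lies in $\cA_0$.
\end{defn}

On a curve both conditions are vacuous, and the stack of framed torsion sheaves in Theorem \ref{BN thm}, the \emph{perverse symmetric power} of \cite{BN}, is an open substack of $\PS(X,V)$. In general, every $F$ fits in a unique triangle $F_0\to F\to F_1$ with $F_i\in\cA_i$. Restricting this triangle to $mH$ defines a map $\M_m(X,V)\to\PS(X,V)$.

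\begin{thm}\label{main thm}
Suppose that $d=2m-1$. For every $V\in\Perf(mH)$ there are a closed one-form $\alpha$ of degree $3-2d$ on $\PS(X,V)$ and an equivalence of derived stacks
\[
\M_m(X,V)\simeq T^*_\alpha[2-2d]\,\PS(X,V)
\]
over $\PS(X,V)$. In particular, $\M_m(X,V)$ is $(2-2d)$-shifted symplectic.
\end{thm}

The relation between the dimension and the order of the framing cannot be relaxed.

\begin{thm}\label{sharp thm}
Let $X$ and $\D$ be arbitrary and suppose that $d\neq 2k-1$. Then for some $V$ the stack $\M_k(X,V)$ has no shifted symplectic structure of any degree. Hence the stacks $\M_k(X,V)$ are twisted shifted cotangent bundles for all $V$ if and only if $d=2k-1$.
\end{thm}

For curves the twist can be given in closed form.

\begin{thm}\label{curve thm}
Let $X$ be a curve of genus $g$, let $o\in X$ be a point, and let $V$ be any perfect complex on $X$.
\begin{enumerate}
\item If $\D=\Sym T$, then $\M_1(X,V)\simeq T^*\PS(X,V)$.
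\item If $\D=\D_X(L^{\ot c})$, then $\M_1(X,V)\simeq T^*_\alpha\PS(X,V)$ with
\[
\alpha=-c_1\big(\det R\Gamma(X,Q)\big)-(g-1-c\deg L)\,c_1\big(\det Q|_{o}\big).
\]
For $\D=\D_X$ one may equally take $\alpha=-c_1\big(\det R\Gamma(X,Q\ot\Omega_X^{1/2})\big)$, for any theta characteristic $\Omega_X^{1/2}$.
\end{enumerate}
\end{thm}

Taking $V$ to be a vector bundle and $Q$ a torsion sheaf recovers Theorem \ref{BN thm}. Taking $V$ to be a torsion sheaf settles the holonomic case (Corollary \ref{holonomic}). The second term of $\alpha$ does not appear in \cite{BN}. It can be dropped for $\D$-bundles on an affine curve, but not on a complete curve of genus $g\neq1$ (Remark \ref{correction}).

Several neighboring results on curves are known. The case $V=0$ of Theorem \ref{curve thm} is the description of flat bundles as connections on a determinant line bundle \cite{Faltings,BZB}; its derived form is in \cite[Proposition 1.24]{Safronov}. Biswas and Hurtubise \cite{BH} treat framed meromorphic connections on stable bundles. The spaces of Theorem \ref{BN thm} have been studied further by Berest and Chalykh \cite{BC} for affine curves, by Minets \cite{Minets} in the commutative case, and by Choi and Xu \cite{CX}, who relate them to twisted cotangent stacks of truncated connections.

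In higher dimensions, Muller \cite{Muller} extended the derived equivalence of \cite{BN}, and we rely on his theorem. For commutative varieties, Spaide \cite{Spaide} showed that framing along a half-anticanonical divisor produces shifted symplectic moduli stacks. Since $(d+1)H$ is anticanonical, his result suggests the order $m$, and it supplies a symplectic structure when $\D=\Sym T$. It does not give a cotangent description, and we do not compare his form with ours. Twisted cotangent stacks also arise from deformed Calabi-Yau completions in the work of Bozec, Calaque and Scherotzke \cite{BCS}; Theorem \ref{algebraic thm} below is a result in the same spirit for framed objects of proper categories.

\subsection{Techniques and Outline}
A point of $\PS(X,V)$ determines a connecting map $Q[-1]\to K$ on $mH$. We show in Section \ref{background} that $K$ and $Q$ extend canonically to $\PD$, and that extending the connecting map to $\PD$ is the same as extending it to $2mH$. This is a square-zero lifting problem, and its obstruction is a one-form on $\PS(X,V)$. The main point is that this one-form is closed.

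We prove this in Section \ref{algebra} for square-zero extensions of dg algebras equipped with a trace. The argument combines two known ideas: a trace on a nilpotent extension yields a cyclic cocycle on the quotient \cite{Connes,Quillen}, and the Chern character turns classes in cyclic theory into closed forms on moduli \cite{PTVV,BD}. In Section \ref{TCB} we construct the required trace from Wodzicki's residue \cite{Wodzicki} and prove Theorems \ref{main thm} and \ref{sharp thm}. Section \ref{curves} contains the proof of Theorem \ref{curve thm}. Finally, Section \ref{explicit} shows what the twist means for differential operators on a threefold.

\section{Noncommutative Projective Bundles and Framed Complexes}\label{background}

We keep $X$ and $\D$ as in the introduction. Categories are dg categories over $\C$, and $\Hom$ and $\End$ denote derived complexes of morphisms. Tensor products of modules are derived. The letter $S$ always denotes a connective commutative dg $\C$-algebra.

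\subsection{Preliminaries on $\PD$}
Let $\D^l$ be the order filtration, with $\D^l=0$ for $l<0$, and let $\cR=\bigoplus_l\D^lt^l$ be the Rees algebra. As in \cite{BN}, sheaves on $\PD$ are quasicoherent graded left $\cR$-modules modulo the irrelevant (locally bounded) ones. For $E\in\Perf(X)$ we write $\Oo(j)\ot E$ for the image of $\cR(j)\ot_{\Oo_X}E$. We let $\Perf(\PD)$ be the thick subcategory generated by these objects; it is the bounded derived category of coherent sheaves on $\PD$.

\begin{prop}[\cite{BN,Muller}]\label{beilinson}
\mbox{}
\begin{enumerate}
\item If $j-i\geq-d$, then $\Hom(\Oo(i)\ot E,\Oo(j)\ot E')=\Hom_X(E,\D^{j-i}\ot E')$.
\item The objects $\Oo(j)\ot E$, with $j$ in any set of $d+1$ consecutive integers, generate $\Perf(\PD)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_*$ be the right adjoint of $E\mapsto\Oo\ot E$ on unbounded derived categories. It is enough to know that $p_*$ commutes with direct sums, that $p_*(\Oo(l)\ot E)=\D^l\ot E$ for $l\geq-d$, and that $F=0$ whenever $p_*(F(l))=0$ for $d+1$ consecutive $l$. Indeed, (1) then follows by adjunction, and the objects in (2) are compact generators.

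These three assertions are local on $X$. Locally, $\D$ is the enveloping algebra of the Lie algebroid $T$, either with its usual structure or with zero bracket and anchor. They therefore follow from the main theorem of \cite{Muller}: for such an algebra on an affine variety, $\bigoplus_{j=-d}^0\Oo(j)$ is a compact generator whose derived endomorphism algebra is the triangular matrix algebra with entries $\D^{j-i}$.
\end{proof}

\subsection{Restriction to Infinity}
Let $q:H=\operatorname{Proj}_X\Sym T\to X$ be the projection. The variety $H$ has dimension $N=2d-1$ and canonical bundle $\omega_H=\Oo_H(-d)$.

Let $\cE$ be the formal microlocalization of $\D$. This is a complete filtered sheaf of algebras on $H$ which contains $q^{-1}\D$ and has $\cE^l/\cE^{l-1}=\Oo_H(l)$. If $\D=\Sym T$, its sections are the series $\sum_{s\leq l}a_s$ with $a_s\in\Oo_H(s)$. Otherwise, a \emph{chart}, meaning a choice of \'etale coordinates $z_1,\dots,z_d$ and of a trivialization of $L$, identifies sections of $\cE$ with such series $a(z,\xi)$, multiplied by the rule
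\begin{equation}\label{leibniz}
a\circ a'=\sum_\nu\frac1{\nu!}\,\partial_\xi^\nu a\;\partial_z^\nu a'.
\end{equation}

Put $\Oo_k(l)=\cE^l/\cE^{l-k}$ and $\Oo_k=\Oo_k(0)$. Then $\bigoplus_l\Oo_k(l)$ is a graded algebra over $q^{-1}\cR$ in which $t^k=0$. We define
\[
F|_{kH}=\Big(\bigoplus_l\Oo_k(l)\ot_{q^{-1}\cR}q^{-1}F\Big)_0,
\]
a complex of left $\Oo_k$-modules. This functor kills irrelevant modules, as one sees by filtering by powers of $t$ and reducing to $k=1$. It sends $\Oo(j)\ot E$ to $\Oo_k(j)\ot E$. We let $\Perf(kH)$ be the thick subcategory generated by the restrictions of objects of $\Perf(\PD)$. For $k=1$ it is the usual category $\Perf(H)$.

By adjunction,
\begin{equation}\label{hom at infinity}
\Hom_{kH}(\Oo_k(i)\ot E,\Oo_k(j)\ot E')=\Hom_X(E,Rq_*\Oo_k(j-i)\ot E').
\end{equation}
The complex $Rq_*\Oo_k(l)$ has a finite filtration with graded pieces $Rq_*\Oo_H(s)$, $l-k<s\leq l$, and
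\begin{equation}\label{bott}
Rq_*\Oo_H(s)=\begin{cases}
\Sym^sT& s\geq0,\\
0&-d<s<0,\\
\text{a bundle of rank $\binom{-s-1}{d-1}$ in degree $d-1$}&s\leq-d.
\end{cases}
\end{equation}
In particular $\Perf(kH)$ is proper. Comparing graded pieces and using Proposition \ref{beilinson}, we obtain:

\begin{lemma}\label{restriction}
If $l-k\geq-d$, the natural map $\D^l/\D^{l-k}\to Rq_*\Oo_k(l)$ is a quasi-isomorphism. Consequently, restriction to $kH$ is a quasi-isomorphism on $\Hom(\Oo(i)\ot E,\Oo(j)\ot E')$ whenever $k-d\leq j-i<k$. If $d=2m-1$, then:
\begin{enumerate}
\item restriction to $mH$ is fully faithful on $\cA_0$ and on $\cA_1$;
\item restriction to $2mH$ is a quasi-isomorphism on $\Hom(F_1,F_0)$ for $F_i\in\cA_i$.
\end{enumerate}
\end{lemma}

Indeed, $|j-i|\leq m-1$ in case (1), and $1\leq j-i\leq 2m-1$ in case (2). Note also that on $\PD$ we have $\Hom(\cA_0,\cA_1)=0$, and $\cA_0,\cA_1$ generate. This gives the triangles $F_0\to F\to F_1$ used in the introduction.

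\subsection{Moduli Stacks}
For a small dg category (or dg algebra) $\cC$, let $\Mf(\cC)$ be the derived stack whose $S$-points are the perfect $\cC\ot S$-modules. If $\cC$ is smooth and proper, then $\Mf(\cC)$ is locally geometric and locally of finite presentation, with tangent complex $\End(x)[1]$ at $x$ \cite{TV}. We call such stacks simply \emph{Artin}.

\begin{lemma}\label{artin}
Let $f:\cC\to\cC'$ be a dg functor, with $\cC$ smooth and proper and $\cC'$ proper. The fiber $Y$ of $\Mf(\cC)\to\Mf(\cC')$ over a $\C$-point $V$ is Artin. Its tangent complex at $y=(x,\,f(x)\simeq V\ot S)$ is
\[
\TT_y=\Cone\big(\End(x)\to\End(f(x))\big).
\]
\end{lemma}

\begin{proof}
The complexes $\Hom(f(x),V\ot S)$ form a perfect complex on $\Mf(\cC)$, whose total space is Artin. The stack $Y$ is the locus in it where the cone $z$ of the tautological map vanishes. This locus is open, because it is the complement of the support of the perfect complex $\End(z)$. The tangent complex of the fiber is the fiber of $\End(x)[1]\to\End(f(x))[1]$.
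\end{proof}

The differential of the map classifying a family is its Atiyah class (see \cite[Appendix A]{STV}). Thus the differential of $y:\operatorname{Spec}S\to Y$ is the element
\begin{equation}\label{KS}
\kappa_y\in\TT_y\ot_S\LL_S
\end{equation}
consisting of the Atiyah class $x\to x\ot_S\LL_S[1]$ together with the null-homotopy of its image under $f$ that comes from $f(x)\simeq V\ot S$.

A gluing of smooth proper categories along bimodules with finite-dimensional cohomology is smooth and proper \cite[Section 4]{KL}. By Proposition \ref{beilinson} this applies to $\Perf(\PD)$, $\cA_0$ and $\cA_1$.

\begin{defn}
The stack $\M_k(X,V)$ is the fiber of $\Mf(\Perf\PD)\to\Mf(\Perf kH)$ over $V$. For $d=2m-1$, the $S$-points of $\PS(X,V)$ are the exact triangles $K\to V\ot S\to Q$ on $mH$ with $K\in\Mf(\cA_0)(S)$ and $Q\in\Mf(\cA_1)(S)$.
\end{defn}

Finally, let $\alpha$ be a closed one-form of degree $n+1$ on an Artin stack $Y$, in the sense of \cite{PTVV}. The \emph{twisted cotangent bundle} $T^*_\alpha[n]Y$ is the derived intersection of the graph of $\alpha$ with the zero section of $T^*[n+1]Y$. Its fiber over $y\in Y(S)$ is the space of null-homotopies of the section of $y^*\LL_Y[n+1]$ underlying $\alpha$. Being a Lagrangian intersection, it is $n$-shifted symplectic \cite{PTVV,Calaque,Safronov}. As a stack over $Y$ it depends only on the underlying one-form, and only up to a nonzero scalar. For this reason we will not keep track of universal signs.

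\section{Square-Zero Extensions and Closed One-Forms}\label{algebra}

This section contains the algebraic core of the paper. We construct a closed one-form from a trace on a square-zero extension, and then identify it with the obstruction to lifting a module. Modules in this section are right modules.

\subsection{Statement}
\begin{defn}\label{polarized}
A \emph{polarized extension} of degree $N$ consists of a dg algebra $\wt B$ with closed idempotents $e_0$ and $e_1=1-e_0$, a dg ideal $J$ with $J^2=0$ and quotient $B=\wt B/J$, smooth proper dg algebras $A_0,A_1$ with homomorphisms $A_i\to e_i\wt Be_i$, and a chain map $\tau:\wt B\to\C[-N]$, such that:
\begin{enumerate}
\item[(a)] the composites $A_i\to e_iBe_i$ are quasi-isomorphisms;
\item[(b)] $\tau$ vanishes on graded commutators and on the images of $A_0$ and $A_1$;
\item[(c)] $H^\bullet(B)$ is finite-dimensional, and the pairing $J\ot B\to\C[-N]$, $j\ot b\mapsto\tau(jb)$, is perfect on cohomology.
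\end{enumerate}
\end{defn}

Given these data, put $A=A_0\times A_1$ and form the triangular dg algebras
\[
\wt C=A\oplus e_0\wt Be_1,\qquad C=A\oplus e_0Be_1=\wt C/I,\qquad\text{where } I=e_0Je_1.
\]
They are smooth and proper, and map to $\wt B$ and $B$ respectively. Every $b\in e_0\wt Be_1$ equals $[e_0,b]$, so $\tau$ vanishes on the image of $\wt C$.

\begin{thm}\label{algebraic thm}
Let $V$ be a perfect $B$-module, and let $M$ and $Y$ be the fibers over $V$ of $\Mf(\wt C)\to\Mf(B)$ and $\Mf(C)\to\Mf(B)$. There are a closed one-form $\alpha$ of degree $2-N$ on $Y$ and an equivalence $M\simeq T^*_\alpha[1-N]Y$ over $Y$.
\end{thm}

For the proof we replace $B$ and $C$ by the quasi-isomorphic dg algebras
\[
\Cone(J\to\wt B)=\wt B\oplus J[1],\qquad\Cone(I\to\wt C)=\wt C\oplus I[1],
\]
in which the second summands have square zero, and we keep the names $B$ and $C$. We still have $C=A\oplus e_0Be_1$. The projections
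\[
\delta:B\to J[1],\qquad\delta:C\to I[1]
\]
are now closed derivations of degree zero, with kernels $\wt B$ and $\wt C$. They are compatible with $C\to B$, and $\delta(A)=0$.

\subsection{Derivations and Traces}\label{traces}
For a dg algebra $\Lambda$ and a bimodule $W$, let $\HH(\Lambda,W)$ be the normalized Hochschild chain complex, and put $\HH(\Lambda)=\HH(\Lambda,\Lambda)$. For a perfect $\Lambda\ot S$-module $x$ there is an $S$-linear trace
\[
\tr:\Hom(x,x\ot_\Lambda W)\to\HH(\Lambda,W)\ot S.
\]
By Morita invariance, these maps exhibit the target as the coend of the source over all $x$. They are therefore cyclically invariant, and natural in $(\Lambda,W,S)$.

A closed derivation $\partial:\Lambda\to W$ of degree zero defines an extension of bimodules $W\to\Lambda\oplus W\to\Lambda$. The right action on the middle term is the obvious one, and the left action is $\lambda(a,w)=(\lambda a,\lambda w+\partial(\lambda)a)$. We get a morphism of bimodules $\Lambda\to W[1]$, and hence a class
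\[
\partial_x:x\to x\ot_\Lambda W[1]
\]
for every $x$. The induced map $\iota_\partial:\HH(\Lambda)\to\HH(\Lambda,W)[1]$ is the contraction
\[
a_0[a_1|\cdots|a_n]\mapsto\pm(a_0\,\partial a_1)[a_2|\cdots|a_n].
\]
Naturality of the trace in the bimodule gives a natural homotopy
\begin{equation}\label{contraction}
\iota_\partial\tr(f)\simeq\tr(\partial_x\circ f),\qquad f\in\End(x).
\end{equation}

\subsection{The Obstruction Class}
Let $W$ be an $A_0$-$A_1$-bimodule. The category of perfect modules over $(A\oplus W)\ot S$ is glued from those over $A_0\ot S$ and $A_1\ot S$ \cite[Section 4]{KL}. Thus, naturally in $W$ and $S$, its objects are the triples
\begin{equation}\label{triples}
\big(x_0,\ x_1,\ \phi:x_1[-1]\to x_0\ot_{A_0}W\big),\qquad x_i\in\Perf(A_i\ot S),
\end{equation}
where $\phi$ is $A_1\ot S$-linear. If we take the $x_i$ cofibrant and $\phi$ a chain map, the corresponding module is $(x_0\oplus x_1)\ot_A(A\oplus W)$, with $\phi$ added to the differential.

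\begin{lemma}\label{obstruction}
The fiber of $\Mf(\wt C)\to\Mf(C)$ over $x\in\Mf(C)(S)$ is naturally the space of null-homotopies of $\delta_x\in\Hom(x,x\ot_CI)[2]$.
\end{lemma}

\begin{proof}
Write $x$ as a triple \eqref{triples} with $W=e_0Be_1$. The fiber is the space of lifts of $\phi$ to $x_0\ot_{A_0}e_0\wt Be_1$. By the exact sequence
\[
0\to e_0\wt Be_1\to W\xrightarrow{\ \delta\ }I[1]\to0,
\]
this is the space of null-homotopies of $(1\ot\delta)\phi\in\Hom(x_1,x_0\ot_{A_0}I)[2]$.

The algebra $C$ acts on $I$ through $A_0$ on the left and through $A_1$ on the right. Hence $\Hom(x,x\ot_CI)=\Hom(x_1,x_0\ot_{A_0}I)$. It remains to compute $\delta_x$ under this identification. Since $\delta(A)=0$, the extension $x\ot_C(C\oplus I[1])$ that defines $\delta_x$ is, as a graded right $C$-module, the direct sum of $(x_0\oplus x_1)\ot_AC$ and $(x_0\oplus x_1)\ot_AI[1]$. The class $\delta_x$ is the off-diagonal part of its differential. By the formula for the left action on $C\oplus I[1]$, this part is $(1\ot\delta)\phi$. All these identifications are functorial in the triple and in $S$.
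\end{proof}

Write $x_B=x\ot_CB$. The trace $\tau$ defines a chain map $\HH(B,J)\to\C[-N]$, supported on chains of length zero, which is identically zero on $\HH(C,I)$. So it defines a functional on $\Cone(\HH(C,I)\to\HH(B,J))$. For perfect $C\ot S$-modules $x$ and $x'$, composition followed by $\tr$ and by this functional gives a pairing
\begin{equation}\label{pairing}
\langle\ ,\ \rangle:\Hom(x',x\ot_CI)\ot_S\Cone\big(\Hom(x,x')\to\Hom(x_B,x'_B)\big)\to S[-N].
\end{equation}

\begin{lemma}\label{duality}
The pairing \eqref{pairing} is perfect. In particular, for a point $y\in Y(S)$ with underlying module $x$, it identifies $\Hom(x,x\ot_CI)[2]$ with $y^*\LL_Y[2-N]$.
\end{lemma}

\begin{proof}
By cyclic invariance of the trace, \eqref{pairing} defines a natural transformation from the first factor to the shifted dual of the second. Both are exact functors of $x$ and of $x'$, so we may take $x=x'=C\ot S$. By condition (a), the projection $\Cone(C\to B)\to e_1Be_0$ is a quasi-isomorphism, and the pairing becomes
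\[
e_0Je_1\ot e_1Be_0\to\C[-N],\qquad j\ot b\mapsto\tau(jb),
\]
tensored with $S$. Since $\tau$ is a trace, the pairing in (c) is the orthogonal sum of the pairings of $e_iJe_j$ with $e_jBe_i$, so each of these is perfect. The last assertion follows from Lemma \ref{artin}.
\end{proof}

\subsection{The Closed One-Form}
Put $\HH^{\rm rel}=\Cone(\HH(C)\to\HH(B))$. The contraction $\iota_\delta$, followed by the functional just used, defines
\[
\beta:\HH^{\rm rel}\to\Cone\big(\HH(C,I)\to\HH(B,J)\big)[2]\to\C[2-N].
\]
Explicitly, $\beta(b_0[b_1])=\pm\tau(b_0\,\delta b_1)$, and $\beta$ is zero on chains of other lengths and on chains of $C$. Recall that Hochschild complexes carry a circle action, encoded by Connes' operator $\mathsf B$.

\begin{lemma}\label{cyclic}
The map $\beta$ lifts to an $S^1$-equivariant map, for the trivial action on the target.
\end{lemma}

\begin{proof}
Let $\pi:B\to\wt B$ be the projection. It is a homomorphism of graded algebras, and its failure to commute with the differentials is $\delta$, followed by the inclusion of $J$ in $\wt B$. Define a functional $\sigma$ on $\HH(B)$ by $\sigma(b_0)=\tau(\pi b_0)$ on chains of length zero, and by zero on longer chains.

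Write the differential of $\HH(B)$ as $\mathsf d+\mathsf b$, with $\mathsf d$ the internal and $\mathsf b$ the Hochschild differential. We know that $\beta(\mathsf d+\mathsf b)=0$. We have $\sigma\mathsf b=0$ because $\tau\pi$ is a graded trace, and $\sigma\mathsf B=0$ because $\mathsf B$ increases length. Finally, $\beta\mathsf B$ and $\sigma\mathsf d$ are supported on chains of length zero and degree $N-1$, where
\[
\beta\mathsf B(b_0)=\beta(1[b_0])=\pm\tau(\delta b_0),\qquad
\sigma\mathsf d(b_0)=\tau(\mathsf d\pi b_0)+\tau(\delta b_0)=\tau(\delta b_0).
\]
So, with $u$ of degree $2$ and the appropriate sign,
\[
\beta\pm u\sigma:\big(\HH(B)[[u]],\ \mathsf d+\mathsf b+u\mathsf B\big)\to\C[[u]][2-N]
\]
is a $\C[[u]]$-linear chain map; that is, it is a homotopy coherent morphism of mixed complexes. Both $\beta$ and $\sigma$ vanish identically on the image of $\HH(C)$, since $\tau$ vanishes on the image of $\wt C$. Hence the morphism extends by zero to the cone.
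\end{proof}

We now recall two standard facts (see \cite{Loday,TVe}). First, a perfect $\Lambda\ot S$-module $x$ has a Chern character
\[
\ch(x)\in\big(\HH(\Lambda)\ot\HH(S)\big)^{hS^1}.
\]
It is natural in $(\Lambda,S,x)$, and it lifts the trace of $\mathrm{id}_x$ taken over $\C$. Second, the Hochschild-Kostant-Rosenberg theorem decomposes $\HH(S)^{hS^1}$ into weights, and the projection to weight one is a natural map
\begin{equation}\label{HKR}
\HH(S)^{hS^1}\to\big[\LL_S\to\textstyle\bigwedge^2\LL_S\to\cdots\big][1]
\end{equation}
to the shifted complex of closed one-forms. It lifts the map $\HH(S)\to\LL_S[1]$ given, for cofibrant $S$, by $s_0[s_1]\mapsto\pm s_0\,ds_1$. The target of \eqref{HKR} vanishes for $S=\C$, so \eqref{HKR} factors through $(\HH(S)/\C)^{hS^1}$.

Let $y=(x,\,x_B\simeq V\ot S)$ be an $S$-point of $Y$. The framing identifies the image of $\ch(x)$ under $C\to B$ with $\ch(V)\ot1$, which is canonically zero in $\HH(B)\ot(\HH(S)/\C)$. We therefore get a relative Chern character
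\[
\ch(y)\in\big(\HH^{\rm rel}[-1]\ot(\HH(S)/\C)\big)^{hS^1}.
\]
Applying the equivariant map of Lemma \ref{cyclic} and then \eqref{HKR}, we obtain a closed one-form of degree $2-N$ on $\operatorname{Spec}S$. It is natural in $(S,y)$, so it defines a closed one-form $\alpha$ on $Y$.

\begin{prop}\label{underlying}
The one-form underlying $\alpha$ is $\pm\langle\delta_x,-\rangle:\TT_y\to S[2-N]$.
\end{prop}

\begin{proof}
Take $S$ cofibrant. Apply \eqref{contraction} over $\C$ to the algebra $\Lambda\ot S$, its derivation $1\ot d:\Lambda\ot S\to\Lambda\ot\LL_S$, and $f=\mathrm{id}$. It says that the image of the Chern character of a module in $\HH(\Lambda)\ot\LL_S[1]$ is the trace of its Atiyah class. This is natural with respect to $C\to B$ and to $\C\to S$. Hence the image of $\ch(y)$ in $\HH^{\rm rel}\ot\LL_S$ is $(\tr\ot1)(\kappa_y)$, with $\kappa_y$ as in \eqref{KS}. Since $\kappa_y$ is the differential of $y$, the one-form underlying $\alpha$ is
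\[
\TT_y=\Cone\big(\End(x)\to\End(x_B)\big)\xrightarrow{\ \tr\ }\HH^{\rm rel}\ot S\xrightarrow{\ \beta\ }S[2-N].
\]
Now apply \eqref{contraction} to the compatible derivations $\delta$ of $C$ and $B$, noting that $\delta_{x_B}$ is the image of $\delta_x$. Since $\beta=\tau\circ\iota_\delta$, the displayed map is composition with $\delta_x$, followed by $\tr$ and $\tau$. This is the definition of $\langle\delta_x,-\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic thm}]
We have $M=Y\times_{\Mf(C)}\Mf(\wt C)$. By Lemma \ref{obstruction}, this is the derived zero locus of the section $\delta_x$ of the complex $\Hom(x,x\ot_CI)[2]$ on $Y$. Lemma \ref{duality} identifies the complex with $\LL_Y[2-N]$, and Proposition \ref{underlying} identifies the section with the one-form underlying $\pm\alpha$.
\end{proof}

\section{Framed Complexes as Twisted Cotangent Bundles}\label{TCB}

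In this section we show that the inclusion of $mH$ in $2mH$ gives a polarized extension. We then show that no other order of framing works.

\subsection{The Residue}
Let $\cW=\omega_H/d\Omega_H^{N-1}$, a Zariski sheaf of vector spaces. The functor $H^N(H,-)$ is right exact, and $d:H^N(\Omega_H^{N-1})\to H^N(\omega_H)$ is zero by Hodge theory. Thus
\begin{equation}\label{top}
H^N(H,\cW)=H^N(H,\omega_H)=\C.
\end{equation}
The following is the algebraic form of the noncommutative residue \cite{Wodzicki}. We include the short proof.

\begin{lemma}\label{residue}
There is a $\C$-linear map of sheaves $\res:\cE\to\cW$ which vanishes on commutators, on $\cE^{-d-1}$ and on $q^{-1}\D$, and which induces the quotient map on $\cE^{-d}/\cE^{-d-1}=\omega_H$.
\end{lemma}

\begin{proof}
Define $\res(\sum a_s)$ to be the class of $a_{-d}$. If $\D$ is commutative there is nothing to check. Otherwise this is a definition in each chart, and we must show that it kills commutators and is independent of the chart.

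Let $\mu$ be the Liouville volume form and $\epsilon$ the Euler vector field on $T^*X$. The isomorphism $\Oo_H(-d)\simeq\omega_H$ is $h\mapsto h\,\iota_\epsilon\mu$. Let $v$ be one of $\partial_{z_i},\partial_{\xi_i}$, and let $h$ be homogeneous with $v(h)$ of degree $-d$. Then $h\,\iota_v\mu$ has weight zero, so $\iota_\epsilon(h\,\iota_v\mu)$ descends to $H$. By Cartan's formula its differential is $-v(h)\,\iota_\epsilon\mu$. Hence $\res$ kills all partial derivatives of symbols. Modulo derivatives we have
\[
\partial_\xi^\nu a\;\partial_z^\nu a'\equiv(-1)^{|\nu|}a\;\partial_\xi^\nu\partial_z^\nu a'\equiv\partial_z^\nu a\;\partial_\xi^\nu a',
\]
so $\res(a\circ a')=\res(a'\circ a)$ by \eqref{leibniz}.

If $a$ is homogeneous of degree $s>-d$, Euler's identity gives
\[
(s+d)\,a=\sum_i\partial_{\xi_i}(\xi_ia)=\sum_i[\xi_ia,z_i].
\]
Thus $\cE=\cE^{-d}+[\cE,\cE]$. The maps defined in two charts agree on $\cE^{-d}$ and kill commutators, so they coincide.
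\end{proof}

\subsection{The Main Theorem}
To obtain a trace which kills commutators on the nose, we compute cohomology with Thom-Sullivan cochains \cite{Navarro}. Given a finite open cover $\{U_a\}$ and a sheaf $\mathcal F$, an element of $\TS(\mathcal F)$ is a family of elements of $\mathcal F(U_\Sigma)\ot\Omega^\bullet(\Delta^\Sigma)$ compatible with restriction to faces. Here $\Sigma$ runs over nonempty sets of indices, $U_\Sigma$ is the corresponding intersection, and $\Omega^\bullet(\Delta^\Sigma)$ is the algebra of polynomial forms on the simplex with vertex set $\Sigma$. The functor $\TS$ is exact on presheaves and naturally quasi-isomorphic to the \v Cech complex. It takes sheaves of algebras to dg algebras.

\begin{proof}[Proof of Theorem \ref{main thm}]
Choose a vector bundle $G$ that generates $\Perf(X)$, and put
\[
\bG=\bigoplus_{j=-m}^{m-1}\cR(j)\ot G.
\]
It generates $\Perf(\PD)$ by Proposition \ref{beilinson}, so its restriction generates $\Perf(kH)$. Let $\cL$ be the sheaf on $X$ of graded endomorphisms of $\bG$, and let $\cB_k$ be the sheaf of endomorphisms of the locally free $\Oo_k$-module $\bG|_{kH}$. The sheaf $\cB_k$ is filtered by powers of $t$, with graded pieces $\cB_1(-a)$ for $0\leq a<k$. In particular it is acyclic on affine open sets, and so are the terms of this filtration.

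Choose a finite affine cover $\{U_a\}$ of $H$ and an affine cover $\{X_a\}$ of $X$ with $q(U_a)\subset X_a$. We get homomorphisms of dg algebras
\[
\Lambda=\TS(\cL)\longrightarrow\wt B=\TS(\cB_{2m})\longrightarrow B=\TS(\cB_m).
\]
The second is surjective, and its kernel $J$ has square zero. The composite is the map on derived endomorphism algebras of $\bG$ induced by restriction. So $\Perf(\PD)\to\Perf(mH)$ is identified with the induction functor $\Perf(\Lambda)\to\Perf(B)$.

Let $e_0\in\Lambda$ be the projection to the summands with $j\geq0$, let $e_1=1-e_0$, and put $A_i=e_i\Lambda e_i$. Then $e_1\Lambda e_0=0$, and $\Perf(A_i)=\cA_i$, so $A_i$ is smooth and proper. Condition (a) of Definition \ref{polarized} is Lemma \ref{restriction}(1).

We next construct $\tau$. After trivializing $G$, a section of $\cB_{2m}$ is a matrix of truncated microdifferential operators. Since $2m=d+1$, its diagonal entries lie in $\cE^0/\cE^{-d-1}$, and we may add up their residues. By Lemma \ref{residue}, the resulting map $\cB_{2m}\to\cW$ kills commutators, is therefore independent of the trivialization, and vanishes on the image of $\cL$. Forms on simplices are graded commutative, so the induced map $\wt B\to\TS(\cW)$ kills graded commutators; it also kills the image of $\Lambda$. Choose a chain map $\TS(\cW)\to\C[-N]$ that induces on cohomology the functional
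\[
\check H^N(\{U_a\},\cW)\to H^N(H,\cW)=\C
\]
of \eqref{top}, and let $\tau$ be the composite. Condition (b) then holds.

For (c), filter $B$ and $J$ by powers of $t$. Their graded pieces are $\TS(\cB_1(-a))$ for $0\leq a<m$ and $\TS(\cB_1(-a'))$ for $m\leq a'<2m$, respectively. The product of filtration steps $a$ and $a'$ is zero if $a+a'>d$, and $a\mapsto d-a$ is a bijection between the two ranges. For $a+a'=d$, Lemma \ref{residue} shows that the induced pairing on cohomology is
\[
H^\bullet(H,\cB_1(-a'))\ot H^\bullet(H,\cB_1(-a))\to H^N(H,\omega_H),
\]
given by cup product and the matrix trace. This is perfect by Serre duality. Hence $J\to B^\vee[-N]$ is a quasi-isomorphism on graded pieces, which proves (c).

We have thus constructed a polarized extension of degree $N=2d-1$. By Lemma \ref{restriction}(2), the map $\Lambda\to\wt C$ is a quasi-isomorphism, so the stack $M$ of Theorem \ref{algebraic thm} is $\M_m(X,V)$. By \eqref{triples}, a point of $\Mf(C)$ consists of objects $K$ of $\cA_0$ and $Q$ of $\cA_1$ and a morphism $Q[-1]\to K$ on $mH$, and its image in $\Mf(B)$ is the cone of this morphism. So $Y$ is the stack $\PS(X,V)$ of triangles $K\to V\to Q$, and $M\to Y$ is the map described in the introduction. Theorem \ref{algebraic thm} now gives the result, since $2-N=3-2d$.
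\end{proof}

\subsection{Other Dimensions and Orders}
Now let $d$ and $k$ be arbitrary.

\begin{lemma}\label{triangle}
For $F,F'\in\Perf(\PD)$ there is a natural exact triangle
\[
\Hom(F,F'(-k))\xrightarrow{\ t^k\ }\Hom(F,F')\to\Hom_{kH}(F|_{kH},F'|_{kH}).
\]
In particular, the tangent complex of $\M_k(X,V)$ at $F$ is $\Hom(F,F(-k))[1]$.
\end{lemma}

\begin{proof}
The central element $t^k$ is zero on the bimodule that defines restriction, so there is a natural map from the cone of the first arrow to the third term. By Proposition \ref{beilinson}(2), it suffices to show that it is a quasi-isomorphism for $F=\Oo(i)\ot E$ and $F'=\Oo(j)\ot E'$ with $-d\leq i\leq0$ and $k\leq j\leq k+d$. This follows from Proposition \ref{beilinson}(1), formula \eqref{hom at infinity} and the first assertion of Lemma \ref{restriction}. The last statement follows from Lemma \ref{artin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp thm}]
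Let $\C_o$ be the skyscraper sheaf at a point of $X$. Fix $j>k+d$ and put
\[
F=\Oo\oplus(\Oo(j)\ot\C_o)[n],\qquad V=F|_{kH}.
\]
The complex $\Hom(F,F(-k))$ is the sum of two bounded complexes independent of $n$ and of
\[
\Hom(\Oo,\Oo(j-k)\ot\C_o)[n]\qquad\text{and}\qquad\Hom(\Oo\ot\C_o,\Oo(-j-k))[-n].
\]
By Proposition \ref{beilinson}, the first of these is concentrated in degree $-n$ and has dimension $\binom{j-k+d}{d}$.

For the second, apply Lemma \ref{triangle} to $\Oo\ot\C_o$ and $\Oo(-1)$, with $j+k-1$ in place of $k$. The middle term vanishes, so
\[
\Hom(\Oo\ot\C_o,\Oo(-j-k))=\Hom_X\big(\C_o,Rq_*\Oo_{j+k-1}(-1)\big)[-1].
\]
By \eqref{bott}, this is concentrated in degree $2d$ and has dimension
\[
\sum_{-j-k<s\leq-d}\binom{-s-1}{d-1}=\binom{j+k-1}{d}.
\]

For large $n$, we have just computed the lowest and the highest nonzero cohomology groups of the tangent complex at $F$. A shifted symplectic structure would make this complex self-dual up to a shift, so the two dimensions would be equal. This forces $j-k+d=j+k-1$, that is, $d=2k-1$.
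\end{proof}

\section{The Twist on a Curve}\label{curves}

In this section $d=m=1$, so that $H=X$. We write $\Omega=\Omega_X=\Oo_H(-1)$. Both $\cA_0$ and $\cA_1$ restrict to all of $\Perf(X)$. We will compute the obstruction class directly, and compare it with the determinant by evaluating on Hochschild homology.

\begin{proof}[Proof of Theorem \ref{curve thm}]
Let $K\to V\to Q$ be an $S$-point of $\PS(X,V)$, with connecting map $e:Q[-1]\to K$. A framed complex above it is the cone of a map
\[
\Oo(-1)\ot T\ot Q[-1]\to\Oo\ot K
\]
that restricts to $e$. By Proposition \ref{beilinson}, such a map is a lift of $e$ to $\Omega\ot\D^1\ot K$. The extension of bimodules
\begin{equation}\label{atiyah}
0\to\Omega\to\Omega\ot\D^1\to\Oo_X\to0
\end{equation}
defines a natural class $\at_K:K\to\Omega\ot K[1]$, and lifts of $e$ are null-homotopies of $\at_K\circ e$.

The tangent complex of $\PS(X,V)$ is the fiber of $\End(K)[1]\to\Hom(K,V)[1]$, namely $\Hom(K,Q)$. The differential of the map $\PS(X,V)\to\Mf(\Perf X)$ that remembers $K$ is composition with $\pm e$. By Serre duality the obstruction $\at_K\circ e\in\Hom(Q,\Omega\ot K)[2]$ is thus a one-form of degree one. Up to sign, it is the pullback of the one-form
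\[
\theta(v)=\int_X\tr(\at_K\circ v),\qquad v\in\End(K)[1],
\]
on $\Mf(\Perf X)$, and $\M_1(X,V)$ is its zero locus. If $\D=\Sym T$, then \eqref{atiyah} splits and $\theta=0$. This proves (1).

For (2), observe that every chain map $\lambda:\HH(X)\to\C$ defines a one-form $\theta_\lambda=\lambda\circ\tr$ of degree one on $\Mf(\Perf X)$, where $\tr$ is the Hochschild trace of Section \ref{traces}. Up to homotopy, $\theta_\lambda$ depends only on the restriction of $\lambda$ to $\HH_0(X)=H^0(\Oo_X)\oplus H^1(\Omega)$. This space is spanned by the classes $[E]=\tr(\mathrm{id}_E)$ of line bundles $E$.

By naturality of the trace in the bimodule, $\theta=\theta_{\lambda_\D}$, where $\lambda_\D$ is the composite
\[
\HH(X)\to\HH(X,\Omega)[1]\to R\Gamma(X,\Omega)[1]\xrightarrow{\ \int_X\ }\C
\]
whose first arrow comes from \eqref{atiyah}. For a line bundle $E$, the class $\at_E\in H^1(\Omega)$ is that of the sheaf of twisted differential operators $E^{-1}\ot\D\ot E=\D_X(L^{\ot c}\ot E^{-1})$. So, after normalizing $\int_X$ by a nonzero constant,
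\[
\lambda_\D[E]=\deg E-c\deg L.
\]

On the other hand, a dg functor $\Phi:\Perf(X)\to\Perf(\C)$ induces a map $\lambda_\Phi:\HH(X)\to\HH(\C)=\C$ with $\lambda_\Phi[E]=\chi(\Phi E)$. The differential of the determinant of perfect complexes is the trace \cite[Section 3]{STV}, so $\theta_{\lambda_\Phi}$ underlies $c_1(\det\Phi K)$. Take for $\Phi$ the functor $R\Gamma$ and the derived fiber at $o$. Riemann-Roch gives
\[
\lambda_\D=\lambda_{R\Gamma}+(g-1-c\deg L)\,\lambda_{o}
\]
on the classes of line bundles, hence on $\HH_0(X)$. If $\D=\D_X$, the same argument gives $\lambda_\D=\lambda_{\Phi}$ for $\Phi=R\Gamma(-\ot\Omega^{1/2})$. Finally, on $\PS(X,V)$ we have $\det\Phi K\simeq\det\Phi V\ot(\det\Phi Q)^{-1}$, and the first factor is constant. Thus $\theta$ pulls back to the one-form underlying the class $\alpha$ in (2).
\end{proof}

Let $V$ be a torsion sheaf, and consider the open substack $\PS^{\rm hol}(X,V)$ on which $E=Q[-1]$ is a vector bundle. It parametrizes extensions $0\to E\to K\to V\to0$. Its tangent complex $\Hom(K,E)[1]$ lies in degrees $-1$ and $0$, so it is a smooth classical Artin stack. For $\D=\D_X$, a lift of $e:E\to K$ as in the proof above is a $\C$-linear map
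\[
\nabla:E\to\Omega\ot K,\qquad\nabla(fs)=f\nabla s+df\ot e(s).
\]
These are the framed holonomic $\D$-modules described in \cite[Remark 1.8]{BN}.

\begin{corollary}\label{holonomic}
For every torsion sheaf $V$, the stack of $V$-framed holonomic $\D_X$-modules $(E,K,\nabla)$ is the twisted cotangent bundle of $\PS^{\rm hol}(X,V)$ associated to the line bundle $\det R\Gamma(X,E\ot\Omega^{1/2})$.
\end{corollary}

\begin{remark}\label{correction}
Let $V$ be a vector bundle, and consider the open substack of $\PS(X,V)$ on which $Q$ is a torsion sheaf of length $n$. By \cite[Theorem 4.6]{BN}, the classical truncation of its preimage in $\M_1(X,V)$ is the stack of framed perverse bundles, or of framed $\D$-bundles, with $c_2=n$. So Theorem \ref{curve thm} contains Theorem \ref{BN thm}; for an affine curve one first completes it, as in \cite{BN}.

In \cite[Theorem 5.9]{BN} the twist for $\D_X$ is given as the dual of $\det H^0(Q)$. This agrees with Theorem \ref{curve thm} for affine curves, where $o$ can be placed at infinity, and for $g=1$. In the remaining cases a correction is needed. Take $V=\Oo_X$ and $n=1$. The locus where $i\neq0$ is $X$, with universal sheaf $Q=\Oo_\Delta$. There $\det H^0(Q)$ is trivial, while $\det Q|_o=\Oo_X(o)$. The framed $\D_X$-bundles therefore form an affine bundle over $X$ whose class has degree $\pm(g-1)$, and which has no section if $g\neq1$. The calculation in \cite[Lemma 5.8]{BN} is made at individual points and does not detect this class. The uncorrected twist is the right one for operators on half-forms, that is, when $c\deg L=g-1$.
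\end{remark}

\section{Explicit Description of the Twist for Threefolds}\label{explicit}

We finish by illustrating Theorem \ref{main thm} in the first new dimension, $d=3$ and $m=2$. Let $E_0,\dots,E_3$ be vector bundles on $X$, and let $P_i:E_i\to\D^1\ot E_{i-1}$ be $\Oo_X$-linear maps, that is, matrices of first-order operators. They define a sequence
\begin{equation}\label{sequence}
\Oo(-2)\ot E_3\xrightarrow{P_3}\Oo(-1)\ot E_2\xrightarrow{P_2}\Oo\ot E_1\xrightarrow{P_1}\Oo(1)\ot E_0
\end{equation}
on $\PD$, which we place in degrees $-3,\dots,0$. Suppose that $P_1P_2$ and $P_2P_3$, which a priori have order two, have order zero. Then they are divisible by $t^2$, so \eqref{sequence} restricts to a complex $V$ on $2H$. Its last two terms form a subcomplex $K\in\cA_0$, with quotient $Q\in\cA_1$. We obtain a point of $\PS(X,V)$ whose connecting map is $\pm P_2$.

\begin{prop}
The form $\alpha$ vanishes at this point if and only if $P_1P_2=0$ and $P_2P_3=0$.
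\end{prop}

\begin{proof}
By Theorem \ref{main thm}, $\alpha$ vanishes exactly when the connecting map $Q[-1]\to K$ lifts to a morphism between the corresponding two-term complexes on $\PD$. These complexes lie in degrees $\leq-1$ and $\geq-1$ respectively. So, both on $\PD$ and on $2H$, morphisms between them in the derived category are just chain maps. By Lemma \ref{restriction}, a map $\Oo(-1)\ot E_2\to\Oo\ot E_1$ is determined by its restriction to $2H$. The only candidate for a lift is therefore $\pm P_2$, and it is a chain map precisely when both composites vanish.
\end{proof}

Thus $\PS(X,V)$ contains the systems of operators that are complexes up to terms of order zero, and the twist measures their failure to be complexes. For example, take $E_3=0$, $E_2=E_1=E_0=\Oo_X$ and $P_1=P_2=t$. Then $\alpha\neq0$, for every threefold $X$ and every $\D$. In contrast with part (1) of Theorem \ref{curve thm}, the twist in Theorem \ref{main thm} is therefore needed even for sheaves on the commutative cotangent bundle.

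\end{document}
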